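# Aperiodic monopole chains and Weyl functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the SU(2) monopoles on $\mathbb R^3$ that are concentrated along a line, without assuming periodicity. Each has a well-defined charge per unit length. Those with a given charge per unit length correspond bijectively, up to translation, to pairs of Weyl functions of bounded type modulo $\mathrm{SL}_2(\mathbb C[z])$. This extends Donaldson's description of monopoles by rational maps to an infinite-dimensional space of monopoles of infinite charge. The periodic chains are dense in this space. Aperiodic examples arise from complex Jacobi matrices and from line bundles on hyperelliptic curves.

## 1 Introduction

An SU(2) monopole on $\mathbb R^3$ consists of a connection $A$ and an $\mathfrak{su}(2)$-valued field $\Phi$ that solve the Bogomolny equation
$$F_A=*\,d_A\Phi. \tag{1}$$
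We use coordinates $(z,t)\in\mathbb C\times\mathbb R$, put $\rho=|z|$, and normalise the norm so that $i\Phi$ has eigenvalues $\pm|\Phi|$. We call a monopole a *monopole chain* if
$$\sup_{\mathbb R^3}|F_A|<\infty,\qquad \sup_t|\Phi(0,t)|<\infty,\qquad \inf_t|\Phi(z,t)|\to\infty\ \text{ as }\rho\to\infty. \tag{2}$$
No symmetry and no rate of growth is assumed. We will see that (2) forces $|\Phi|=u\log\rho+O(1)$ at large $\rho$. The constant $u>0$ is the magnetic charge per unit length, and we call it the *density*.

Chains that are periodic in $t$ are well understood. Cherkis and Kapustin [CK] related them to Hitchin's equations on a cylinder, Foscolo [F] constructed their moduli spaces, and Mochizuki [M] classified them by difference modules. Harland [Ha] described them by hyperelliptic curves with parabolic line bundles, as an analogue of Donaldson's classification [D1] of finite-energy monopoles by rational maps. All of this work takes place on $\mathbb R^2\times S^1$ and relies on compactness of the circle. Infinite aperiodic configurations of instantons have been built by gluing [T], but we know of no existence or classification theorem for aperiodic monopole chains.

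Our main result, theorem 9, is a Donaldson-type theorem for all solutions of (1) and (2). As for finite-energy monopoles [Hu], the invariant comes from the scattering equation $(\nabla_t-i\Phi)s=0$. For large $z$, the solutions that decay as $t\to-\infty$ and as $t\to+\infty$ span two lines. In a suitable gauge their slopes are meromorphic at $z=\infty$, and we call them the Weyl functions of the chain. The theorem gives, for each $u>0$, a bijection
$$\frac{\{\text{monopole chains of density }u\}}{\text{gauge transformations, translations in }t}\;\longrightarrow\;\frac{\{\text{pairs of Weyl functions of bounded type}\}}{\mathrm{SL}_2(\mathbb C[z])}.$$
A pair has bounded type if it comes from a bounded doubly infinite sequence in $\mathrm{SL}_2(\mathbb C[z])$ whose products of length $m$ grow at least like $(|z|/r)^m$.

The right hand side is analogous to the set of bounded geodesics on the modular surface, with $\mathbb Z$ replaced by $\mathbb C[z]$ as in [Se]. Periodic chains play the role of closed geodesics (corollary 15), and they are dense (corollary 16). Every bounded complex Jacobi matrix whose off-diagonal entries are bounded away from zero gives a chain, from which it can be recovered up to shifts and signs (corollary 17). This is an infinite version of the relation between rational functions and finite Jacobi matrices [Mo]. Finally, the spectral curves of periodic chains satisfy a torsion condition, and corollary 18 shows that hyperelliptic curves violating it also give chains.

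Two difficulties arise that are absent in the periodic case. The first is that the constituents of a chain can drift arbitrarily far from equal spacing, so there is no given background to compare with. We show that the drift is governed, up to bounded errors, by a scalar nonlocal equation. We solve this equation and prove a Liouville theorem for it. The second is that one cannot integrate over the whole space. We therefore localise the stability argument of Uhlenbeck–Yau [UY] and Simpson [Si] near a maximum. The strategy of constructing monopoles by solving for a hermitian metric was used by Jarvis [Ja] and Mochizuki [M].

Section 2 describes the holomorphic data. Section 3 extracts these data from a chain and states the main theorem. Uniqueness is proved in section 4 and existence in section 5, with one estimate deferred to an appendix. Section 6 contains the applications.

## 2 Transfer sequences

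In this section we describe the holomorphic side of the correspondence.

A *section* is a holomorphic $\mathbb C^2$-valued function of $z$, and $W(s,s')=\det(s,s')$. The mean of a function $f$ over the circle $|z|=\rho$ is written $\langle f\rangle$. The positive constants $c,C$ may change from line to line. They, and the constants in $O(\cdot)$, are independent of $z$, $t$ and $n$.

A *metric* is a positive hermitian $2\times2$ matrix $H$ of determinant 1, and $|v|_H^2=v^\dagger Hv$. The metrics form hyperbolic 3-space, in which the distance from $1$ to $g^\dagger g$ is $2\log\|g\|$. The ideal boundary is the set of lines in $\mathbb C^2$. The geodesic joining two lines consists of the metrics that make them orthogonal. Two families of metrics are *comparable* if the distance between them is bounded.

### 2.1 Weyl pairs

**Definition 1.** A *transfer sequence* is a sequence $(G_n)_{n\in\mathbb Z}$ in $\mathrm{SL}_2(\mathbb C[z])$ such that the matrices $A_n=G_nG_{n-1}^{-1}$ have bounded degrees and coefficients and, for some $r\ge1$,
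$$\|A_{n+m}(z)\cdots A_{n+1}(z)\|\ge(\rho/r)^m\qquad(n\in\mathbb Z,\ m\ge1,\ \rho\ge r). \tag{3}$$

We write $H_n=G_n^\dagger G_n$ and $|v|_n=|G_nv|$. It is well known that uniform growth of such products implies an exponential dichotomy [Y]. We need this with control as $z\to\infty$.

**Lemma 2.** *Let $(G_n)$ be a transfer sequence.*

*(i) For $\rho>2r$ the sets $L_\pm(z)=\{v:|v|_n\to0\text{ as }n\to\mp\infty\}$ are distinct lines. They are holomorphic in $z$ and meromorphic at $\infty$.*

*(ii) Let $s_\pm$ be sections of $L_\pm$, meromorphic at $\infty$, with $W(s_+,s_-)=1$. On $\rho\ge3r$ there are harmonic functions $g_n=\nu_n\log\rho+f_n+\operatorname{Re}h_n(z)$, with $\nu_n\in\mathbb Z$, $f_n\in\mathbb R$, and $h_n$ holomorphic and zero at $\infty$, such that*
$$\log|s_\pm|_n=\pm g_n+O(\log\rho), \tag{4}$$
$$|g_{n+1}-g_n|\le C\log\rho,\qquad g_{n+m}-g_n\ge m\log(\rho/r)-C\log\rho\quad(m\ge0). \tag{5}$$
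*In particular $|\nu_{n+1}-\nu_n|\le C$ and $\nu_{n+m}-\nu_n\ge m-C$.*

*(iii) No non-zero entire section lies in $L_+$ or in $L_-$ over $\rho>2r$.*

*Proof.* Put $\Lambda=\log(\rho/r)\ge\log2$. The distance from $H_n(z)$ to $H_{n+m}(z)$ lies between $2m\Lambda$ and $Cm\Lambda$. After dividing distances by $\Lambda$, we have a quasi-geodesic with uniform constants in a uniformly Gromov hyperbolic space. By stability of quasi-geodesics [BH, III.H.1.7], the points $H_n(z)$ lie within distance $C\Lambda$ of a geodesic.

Let $s_\pm$ span the endpoints of this geodesic, with $W(s_+,s_-)=1$. With the appropriate labelling,
$$0\le\log|s_+|_n+\log|s_-|_n\le C\Lambda,\qquad \log|s_+|_{n+m}-\log|s_+|_n\ge(m-C)\Lambda .$$
So the endpoints are $L_\pm$, and we have an exponential dichotomy. Hence the operator $(x_n)\mapsto(x_n-A_n(z)x_{n-1})$ on $\ell^2(\mathbb Z,\mathbb C^2)$ is invertible. The $(0,0)$ block of its inverse is the projection onto $G_0L_-$ along $G_0L_+$. This projection is therefore holomorphic in $z$. Its norm is $|s_+|_0|s_-|_0\le\rho^C$, which proves (i).

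For (ii), let $g_n^\pm$ be the harmonic function on $\rho\ge3r$ that equals $\log|s_\pm|_n$ on the boundary and differs from it by a bounded function. Subharmonicity gives $\log|s_\pm|_n\le g_n^\pm$. The boundary values and the logarithmic coefficient of $g_n^++g_n^-$ are bounded, so $g_n^++g_n^-\le C\log\rho$. Thus
$$g_n^+-C\log\rho\le-\log|s_-|_n\le\log|s_+|_n\le g_n^+ .$$
This gives (4) with $g_n=g_n^+$, and (5) follows.

For (iii), suppose that $s=\alpha s_+$ is entire and non-zero. Then $\langle\log|s|_n\rangle$ increases with $\rho$. Comparing two fixed radii and using (4) shows that $\nu_n$ is bounded below, which is false. The case of $L_-$ is the same. ∎

**Definition 3.** A *Weyl pair* is an ordered pair of distinct lines in $K^2$, where $K$ is the field of germs of meromorphic functions at $z=\infty$. It is of *bounded type* if it is the pair $(L_+,L_-)$ of a transfer sequence.

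The group $\mathrm{SL}_2(\mathbb C[z])$ acts on Weyl pairs and preserves bounded type.

Given integers $n_j$, the sequences $(G_{n+n_j}G_{n_j}^{-1})_n$ have a subsequence that converges termwise to a transfer sequence. We call this a *limit of shifts*. The rates of decay in (4) and (5) are uniform, so the lines $G_{n_j}L_\pm$ converge to the lines of the limit.

**Lemma 4.** *Let $(G_n)$ and $(G_n')$ be transfer sequences with the same Weyl pair, and use the same $s_\pm$ for both. For any $C_0$, the matrices $B=G'_{m}G_n^{-1}$ with $|\nu'_m-\nu_n|\le C_0$ have bounded degrees and coefficients.*

*Proof.* By (4), $\log\|B\|\le|g_m'-g_n|+C\log\rho$, so the degrees are bounded. Suppose that the coefficients are unbounded along some sequence. Divide $B$ by its largest coefficient and pass to limits of shifts of both transfer sequences. We obtain a non-zero polynomial matrix of determinant zero that maps each line of the first limit into the corresponding line of the second. It must annihilate one of the two lines. Its kernel is spanned by a polynomial section, which contradicts lemma 2(iii). ∎

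### 2.2 A criterion for bounded type

**Lemma 5.** *Let $R\ge3$, and let $s_\pm$ be sections over $\rho>R-1$ with $W(s_+,s_-)=1$. For $n\in\mathbb Z$ let $\chi_n$ be a nowhere zero holomorphic function on this region, meromorphic at $\infty$, and let $e_n:\{\rho<R+1\}\to\mathrm{SL}_2(\mathbb C)$ be holomorphic. Let $S_n$ be the matrix with columns $\chi_n^{-1}s_+$ and $\chi_ns_-$. Suppose that*

*(a) the matrices $e_n^{-1}S_n$ are uniformly bounded on the overlap;*

*(b) $\log|\chi_{n+1}/\chi_n|=d_n\log\rho+O(1)$ on $\rho\ge R$, with $1\le d_n\le C$.*

*Then there are entire $\mathrm{SL}_2(\mathbb C)$-valued functions $G_n$ such that $G_ne_n$ is bounded on $\rho\le R$ and $\gamma_n=G_nS_n$ satisfies $\|\gamma_n\|\le\rho^C$ on $\rho\ge R$. For large $m_0$, $(G_{nm_0}G_0^{-1})_n$ is a transfer sequence whose lines are spanned by $G_0s_\pm$.*

*Proof.* By Montel's theorem, the loops $e_n^{-1}S_n$ on $|z|=R$ form a relatively compact set of smooth loops. Each loop in the closure has a Birkhoff factorisation $\gamma^0\gamma^\infty$ in $\mathrm{SL}_2$ [PS, chapter 8]. Here $\gamma^0$ is holomorphic inside the circle, and $\gamma^\infty$ is holomorphic outside it and meromorphic at $\infty$. A nearby loop equals $\gamma^0\delta\gamma^\infty$ with $\delta$ close to 1. Then $\delta=\delta^0\delta^\infty$, with both factors close to 1 and $\delta^\infty$ holomorphic at $\infty$.

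Finitely many such neighbourhoods cover the closure. So $e_n^{-1}S_n=\gamma_n^0\gamma_n$, where $\gamma_n^0=\gamma^0\delta^0$ is bounded and $\gamma_n=\delta^\infty\gamma^\infty$ has norm at most $\rho^C$. Define $G_n$ to be $(e_n\gamma_n^0)^{-1}$ inside the circle and $\gamma_nS_n^{-1}$ outside it. Then
$$G_{n+m}G_n^{-1}=\gamma_{n+m}\operatorname{diag}\Big(\frac{\chi_{n+m}}{\chi_n},\frac{\chi_n}{\chi_{n+m}}\Big)\gamma_n^{-1}. \tag{6}$$
For fixed $m$ these entire matrices have uniform polynomial growth, so they are polynomials with bounded degrees and coefficients. Their norms are at least $(c\rho)^m\rho^{-2C}$, which gives (3) once $m_0\ge2C+1$. Finally, $G_ns_\pm\to0$ as $n\to\mp\infty$ when $\rho$ is large. ∎

## 3 The Weyl pair of a monopole chain

In this section we rewrite (1) as an equation for a metric, determine the behaviour of a chain far from the axis, and define its Weyl pair.

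### 3.1 Hermitian metrics

With the appropriate orientation, (1) implies that $\nabla_{\bar z}$ and $\nabla_t-i\Phi$ commute. So there is a global unimodular frame annihilated by both. It is unique up to entire $\mathrm{SL}_2(\mathbb C)$-valued functions of $z$. In this frame the hermitian structure is a metric $H(z,t)$, the Higgs field is $i\Phi=\frac12H^{-1}\partial_tH$, and (1) becomes
$$\mathcal E(H):=4\partial_{\bar z}(H^{-1}\partial_zH)+\partial_t(H^{-1}\partial_tH)=0. \tag{7}$$
Conversely, every solution of (7) defines a monopole.

Equation (7) is the hermitian-Einstein equation for $S^1$-invariant metrics over $\mathbb C\times(\mathbb R\times S^1)$. We use the following standard facts about it.

- **H1.** If $H$ is a solution and $s$ is a nowhere zero section, then $\Delta\log|s|_H$ is a positive multiple of the squared norm of the second fundamental form of the line spanned by $s$. If it vanishes, the orthogonal complement of $s$ is independent of $t$.
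- **H2.** If $H$ is a solution and $\hat H$ is any smooth metric, then $\Delta\log\operatorname{Tr}(\hat H^{-1}H)\ge-C|\mathcal E(\hat H)|_{\hat H}$. If $\hat H$ is also a solution and the trace is constant, then $\hat H^{-1}H$ is holomorphic and independent of $t$ [Si, lemma 3.1].
- **H3.** The Dirichlet problem for (7) on a ball has a unique solution for all smooth boundary data [D2].
- **H4.** A bound for a solution $H$ on a ball gives bounds for all its derivatives on a smaller ball ([BS, proposition 1] and elliptic regularity).

H2 and H3 also hold over a disc in $\mathbb C$, where the solutions are the flat metrics.

We will often use the *exterior maximum principle*: a bounded subharmonic function on $\{\rho\ge R\}\subset\mathbb R^3$ is at most its supremum on $\{\rho=R\}$. It holds because planar Brownian motion is recurrent.

### 3.2 Behaviour far from the axis

**Lemma 6.** *Let $H$ solve (7). Suppose that $|\Phi|\to\infty$, $|\Phi|=O(\rho)$ and $|\nabla\Phi|=o(|\Phi|^2)$ as $\rho\to\infty$, uniformly in $t$. Then for large $\rho$ the sets*
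$$L_\pm(z)=\{v:|v|_{H(z,t)}\to0\text{ as }t\to\mp\infty\}$$
*are distinct lines that depend holomorphically on $z$. Let $s_\pm$ be sections of them with $W(s_+,s_-)=1$, and put $\psi=\log|s_+|_H$. Then*
$$\psi+\log|s_-|_H,\qquad\Delta\psi,\qquad\nabla\Delta\psi,\qquad|\Phi|-\partial_t\psi$$
*are all $O(e^{-\rho})$, and $|\nabla\Phi|\le C|\nabla\partial_t\psi|+O(e^{-\rho})$.*

*Proof.* In a suitable unitary eigenframe of $\Phi$ along a vertical line, the scattering equation reads $\dot x=|\Phi|\big(\operatorname{diag}(1,-1)+o(1)\big)x$. Exponential dichotomies persist under small perturbations [Co]. So $L_\pm$ are lines, and they make an angle $o(1)$ with the eigenlines of $i\Phi$ at every height.

The geometry near a given vertical line is bounded uniformly in $t$. Hence, over a disc in $\mathbb C$ independent of $T$, there is a holomorphic line that is close to the negative eigenline at height $T$. These lines converge uniformly to $L_-$ as $T\to\infty$. So $L_-$ is holomorphic, and likewise $L_+$.

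Let $\Psi(z)$ act as $\pm1$ on $L_\pm$. It is annihilated by $\nabla_{\bar z}$ and $\nabla_t-i\operatorname{ad}\Phi$, so (1) gives
$$\nabla^*\nabla\Psi=[\Phi,[\Phi,\Psi]].$$
The adjoint $\Psi^*$ satisfies the same equation, and so does $N=\Psi-\Psi^*$. Since $\Psi^2=1$, the matrix $N$ is orthogonal to $\Psi+\Psi^*=2i\Phi/|\Phi|+o(1)$. Therefore, for large $\rho$,
$$\Delta|N|^2=2|\nabla N|^2+2|[\Phi,N]|^2\ge2|\Phi|^2|N|^2\ge100|N|^2 .$$
Comparison with $e^{-10\rho}$ gives $N=O(e^{-5\rho})$.

The monopole has bounded geometry at scale $1/|\Phi|$. So elliptic estimates give $\nabla N=O(\rho e^{-5\rho})$, and they bound all derivatives of $\Phi$ and $\Psi$ by powers of $\rho$. The function $|\Psi|^2-\frac12|N|^2$ is constant. Taking its Laplacian shows that $\nabla\Psi$ and $[\Phi,\Psi]$ are $O(\rho e^{-5\rho})$.

The bound on $N$ controls $\psi+\log|s_-|_H$. The bounds on $\nabla\Psi$ and $[\Phi,\Psi]$ control the second fundamental form of $L_+$, and hence $\Delta\psi$ and $\nabla\Delta\psi$. They also give $i\Phi-(\partial_t\psi)\Psi=O(e^{-4\rho})$, because $\partial_t\psi$ is the component of $i\Phi$ along $L_+$. By interpolation, the derivative of this difference is $O(e^{-\rho})$. The remaining statements follow. ∎

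Every chain satisfies the hypotheses of lemma 6, since $|\nabla\Phi|=|F_A|$ is bounded. The section $s_+$ may still be multiplied by any nowhere zero holomorphic function. The next proposition removes most of this freedom.

**Proposition 7.** *For every chain there is $u>0$ with $|\Phi|=u\log\rho+O(1)$ at large $\rho$. The section $s_+$ can be chosen so that, for large $\rho$,*
$$\psi(z,t)=\varphi(\rho,t)+\operatorname{Re}h_t(z)+O(1). \tag{8}$$
*Here $\varphi$ is harmonic with $\partial_t\varphi=u\log\rho+O(1)$, and $h_t$ is holomorphic and zero at $\infty$. This determines $s_+$ up to a factor that is meromorphic at $\infty$, and (8) persists under multiplication by such a factor.*

*Proof.* Since $\Delta\psi=O(e^{-\rho})$, a radial barrier gives a bounded function with the same Laplacian outside a cylinder. Subtracting it from $\psi$ leaves a harmonic function $\tilde\psi$. On a region $\rho\ge R$, the harmonic function $w=\partial_t\tilde\psi$ equals $|\Phi|+O(1)$. So it is $O(\rho)$ and has bounded gradient.

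Let $w_0$ be the bounded harmonic function that agrees with $w$ on $\rho=R$. The difference between $w-w_0$ and any vertical translate of it is bounded and vanishes on the boundary, so it is zero. Thus $w-w_0$ is a harmonic function of $z$ that vanishes on $\rho=R$ and tends to $+\infty$. It must be $u\log(\rho/R)$ with $u>0$.

Put $\varphi=\langle\tilde\psi\rangle$ and $w^\perp=w-\langle w\rangle$. By Wirtinger's inequality, the bounded function $q=\langle(w^\perp)^2\rangle^{1/2}$ satisfies $\Delta q\ge q/\rho^2$. Comparison with $1/\rho$ gives $q\le C/\rho$. Interior estimates on balls of radius $\rho/2$ then give $\partial_tw^\perp=O(\rho^{-2})$.

On each horizontal plane we therefore have $\Delta_z(\tilde\psi-\varphi)=O(\rho^{-2})$. In the coordinates $(\log\rho,\arg z)$ this is a Poisson equation on a half-cylinder, whose source is bounded and has mean zero on circles. The Green's kernel of the cylinder with its zero mode removed is integrable, so there is a uniformly bounded particular solution with mean zero on circles. Hence
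$$\tilde\psi-\varphi=\operatorname{Re}(h_t+k_t)+O(1),$$
with $h_t$ as stated and $k_t$ entire, $k_t(0)=0$. Since $w^\perp$ is bounded, so is $\operatorname{Re}(k_t-k_0)$ for each $t$. Thus $k_t=k_0$, and replacing $s_\pm$ by $e^{\mp k_0}s_\pm$ gives (8).

Both $s_+$ and $\alpha s_+$ satisfy (8) exactly when $\log|\alpha|$ has bounded oscillation on large circles. This means that $\alpha$ is meromorphic at $\infty$. ∎

### 3.3 The correspondence

We say that a chain is in *algebraic gauge* if the sections $s_\pm$ of proposition 7 are meromorphic at $\infty$. Two algebraic gauges differ by an entire matrix that is meromorphic at $\infty$, that is, by an element of $\mathrm{SL}_2(\mathbb C[z])$. In an algebraic gauge, $(L_+,L_-)$ is a Weyl pair.

**Proposition 8.** *Every chain has an algebraic gauge. Its Weyl pair comes from a transfer sequence $(G_n)$ with the following property. There is $T>0$ such that $H(z,t)$ and $H_n(z)$ are comparable for $|t-nT|\le T$ and $z$ in any given bounded set.*

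*Proof.* Fix a large $R$ and put $\nu(t)=R\,\partial_\rho\varphi(R,t)$. This function is Lipschitz. The averages of $\partial_t\varphi-u\log\rho$ over vertical segments of length $\ell$ are bounded harmonic functions with $t$-derivative $O(1/\ell)$. Any limit of them as $\ell\to\infty$ is a bounded harmonic function of $\rho$ alone, hence a constant. So
$$\nu(t+\ell)-\nu(t)=u\ell+o(\ell)\quad\text{uniformly in }t .$$
Fix $\ell$ such that this difference is always at least 2. For $t=n\ell$ define
$$\chi_n(z)=(z/R)^{\lfloor\nu(t)\rfloor}\exp\big(\varphi(R,t)+h_t(z)\big).$$

The horizontal Laplacian of $\varphi$ is $-\partial_t^2\varphi$, which is bounded. So (8) gives $\log|\chi_n|=\psi(\cdot,n\ell)+O(1)$ on bounded annuli. It follows that the columns of $S_n=(\chi_n^{-1}s_+,\chi_ns_-)$ have bounded norm there with respect to $H(\cdot,n\ell)$. It also follows that $\log|\chi_{n+1}/\chi_n|$ is bounded on $\rho=R$. The maximum principle then gives hypothesis (b) of lemma 5.

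On the disc $\rho\le R+1$, take the flat metric with the same boundary values as $H(\cdot,n\ell)$. The two metrics are comparable, by H2 and the bound on $F_A$. Let $e_n$ be a holomorphic unimodular frame that is orthonormal for the flat metric. Then hypothesis (a) holds.

Lemma 5 now provides an algebraic gauge and a transfer sequence. The bounds on $G_ne_n$ and $G_nS_n$ give comparability at the heights $nT$, where $T=m_0\ell$. Comparability at nearby heights follows because $|\Phi|$ is bounded on cylinders. ∎

We can now state the main result.

**Theorem 9.** *Fix $u>0$.*

*(i) Let $H$ and $H'$ be chains of density $u$ in algebraic gauge with the same Weyl pair. Then $H'(z,t)=H(z,t+\tau)$ for some $\tau\in\mathbb R$.*

*(ii) Every Weyl pair of bounded type is the Weyl pair of a chain of density $u$.*

*Consequently, monopole chains of density $u$, modulo gauge transformations and translations along the axis, correspond bijectively to Weyl pairs of bounded type modulo $\mathrm{SL}_2(\mathbb C[z])$.*

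## 4 Uniqueness

In this section we prove part (i) of theorem 9. The main step is to show that two chains with the same Weyl pair cannot drift apart along the axis.

Suppose that $w(\rho,t)$ is bounded and harmonic on $\rho>R$, with boundary values $y(t)$. Then
$$w(eR,\cdot)=P*y. \tag{9}$$
Here $P$ is the density of the vertical displacement of a Brownian motion, started at radius $eR$, when it first reaches radius $R$. The hitting time is finite and independent of the vertical motion. So $P$ is a mixture of centred Gaussians. In particular, it is an even probability density that decreases on $(0,\infty)$.

**Lemma 10.** *Let $\xi(\rho,t)$ be harmonic on a neighbourhood of $\rho\ge R$, with $\partial_t\xi$ bounded. Suppose that*
$$|\xi(eR,t)|\ge(1+c)|\xi(R,t)|-C\quad\text{for all }t. \tag{10}$$
*Then $\xi=\kappa\log\rho+O(1)$ for some constant $\kappa$.*

*Proof.* Put $f=\xi(R,\cdot)$ and $g=\xi(eR,\cdot)$. By (9), $g'=P*f'$. Since $f$ is Lipschitz and $sP(s)\to0$, integration gives
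$$g(t)-g(0)=\int\big(P(t-s)-P(s)\big)f(s)\,ds .$$

Suppose that $f$ is unbounded, and let $N(T)=\max_{|t|\le T}|f|$. Fix $0<\epsilon<c$. As $N(T)/T$ is bounded for $T\geq1$, there are arbitrarily large $T$ such that, with $N=N(T)$,
$$|f(s)|\le(1+\epsilon)N\max(1,|s|/T)\quad\text{for all }s.$$
Let $T\to\infty$ through such values, so that $N\to\infty$. For $|t|\le T$ we split the integral into three parts. First,
$$\int_{|s|\le2T}P(t-s)|f(s)|\,ds\le(1+\epsilon)N\int P(\sigma)\big(1+\min(1,|\sigma|/T)\big)d\sigma=(1+\epsilon)N+o(N).$$
Second, $\int_{|s|\le2T}P(s)|f(s)|\,ds=o(N)$ by dominated convergence. Third, the region $|s|>2T$ contributes $o(N)$, because $P$ is monotone and
$$\int_{2T}^\infty\frac sT\big(P(s-T)-P(s+T)\big)ds\le4\int_T^\infty P\longrightarrow0 .$$
Hence $\max_{|t|\le T}|g|\le(1+\epsilon)N+o(N)$, which contradicts (10).

So $f$ is bounded. Subtract its bounded harmonic extension from $\xi$. The remainder vanishes on $\rho=R$ and differs from each of its vertical translates by a bounded function. It is therefore independent of $t$, and equals $\kappa\log(\rho/R)$. ∎

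*Proof of theorem 9(i).* We use the same sections $s_\pm$ for both chains, and mark the objects belonging to $H'$ with a prime. Let $(G_n)$ and $(G_n')$ be given by proposition 8.

The integers $\nu_m$ have bounded steps and tend to $\pm\infty$ with $m$. So lemma 4 shows that each $H'_n$ is comparable with some $H_m$ on bounded sets, uniformly in $n$. Thus there are integers $n=n(t)$ and $m=m(t)$ such that $H(\cdot,t)$ is comparable with $H_n$, and $H'(\cdot,t)$ with $H_m$, on bounded sets.

Put $\xi=\varphi-\varphi'$. The densities agree, so $\partial_t\xi$ is bounded. For a fixed large $R$, (4) and (8) give
$$\xi(R,t)=\langle g_n-g_m\rangle(R)+O(1),\qquad \xi(eR,t)=\xi(R,t)+\nu_n-\nu_m+O(1).$$
By (5), both $\langle g_n-g_m\rangle(R)$ and $\nu_n-\nu_m$ lie between $c(n-m)$ and $C(n-m)$, up to bounded errors. So (10) holds, and $\xi=\kappa\log\rho+O(1)$.

It follows that $n-m$ is bounded, so $H$ and $H'$ are comparable on every cylinder. Then $\operatorname{Re}(h_t-h_t')$ is bounded on $\rho=R$, and hence on $\rho\ge R$. Therefore $\psi-\psi'=\kappa\log\rho+O(1)$. Translating $H'$ by $\kappa/u$ makes $\psi-\psi'$ bounded. By lemma 6, $H$ and $H'$ are then comparable on all of $\mathbb R^3$.

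The function $\sigma=\log\operatorname{Tr}(H^{-1}H')$ is now bounded and subharmonic. By the exterior maximum principle, its supremum is approached at points $(z_j,t_j)$ with $|z_j|\le1$. Choose $n_j$ with $|t_j-n_jT|\le T$, translate by $n_jT$, and change gauge by $G_{n_j}$. By H4 we can pass to limits $H_\infty$ and $H'_\infty$, together with a limit of shifts of $(G_n)$.

The limit of $\sigma$ attains its maximum, so it is constant. By H2, $B=H_\infty^{-1}H'_\infty$ is an entire matrix, independent of $t$, with constant positive eigenvalues. It is bounded with respect to $H_\infty$, so it preserves the decaying lines of $H_\infty$. These are the lines of the limiting transfer sequence. If $B\ne1$, they are eigenlines of $B$ and so contain non-zero entire sections, contrary to lemma 2(iii). Hence $B=1$ and $\sup\sigma=\log2$, which means that $H=H'$. ∎

## 5 Construction of monopole chains

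In this section we prove part (ii) of theorem 9. We first build an approximate solution with the correct drift, then correct it to an exact solution, and finally check that the result is a chain. Fix $u>0$ and a transfer sequence, with the notation of lemma 2.

### 5.1 The model metric

**Definition 11.** A *model* is a smooth metric $\hat H(z,t)$, together with increasing heights $t_n$ whose gaps lie between two positive constants, such that:

- **M1.** In the gauge $G_n$, the metric $\hat H(z,t_n+t)$ and all its derivatives are bounded on compact sets, uniformly in $n$.
- **M2.** Outside some cylinder, $s_+$ and $s_-$ are orthogonal and $|s_\pm|_{\hat H}=e^{\pm\hat\psi}$, where $\hat\psi$ is harmonic and $\partial_t\hat\psi=u\log\rho+O(1)$.
- **M3.** The function $\hat\psi(\cdot,t_0)-g_0$ has bounded oscillation on large circles $|z|=\rho$.

For a model, $\mathcal E(\hat H)$ is bounded and supported in a cylinder.

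**Lemma 12.** *There is a model with $t_0=0$ whose bounds depend only on $u$ and on the constants in definition 1.*

*Proof.* Put $R=6r$ and $x_n=\langle g_n\rangle(R)$, so that $\langle g_n\rangle(eR)=x_n+\nu_n$. By (5), after replacing $(G_n)$ with $(G_{nm_0})$ we may assume that the increments of $x_n$ and $\nu_n$ lie between two positive constants. Let $\Gamma$ be the piecewise linear function with $\Gamma(x_n)=x_n+\nu_n$. Its slopes lie in an interval $[1+a,1+b]$ with $a>0$.

*The axially symmetric part.* We solve the nonlocal equation
$$(\Gamma\circ f)'=P*f'+u,\qquad f(0)=x_0. \tag{11}$$
Let $\mathcal K$ be the set of Lipschitz functions $f$ with $f(0)=x_0$ and $u/b\le f'\le u/a$. It is convex, and compact for locally uniform convergence. For $f\in\mathcal K$ define $\tilde f$ by
$$\Gamma(\tilde f(t))=\Gamma(x_0)+\int_0^t(P*f'+u).$$
Then $\tilde f'$ lies between $(u/b+u)/(1+b)=u/b$ and $(u/a+u)/(1+a)=u/a$, so $\tilde f\in\mathcal K$. Convergence in $\mathcal K$ implies weak-$*$ convergence of derivatives, so the map $f\mapsto\tilde f$ is continuous. The Schauder–Tychonoff theorem gives a solution $f\in\mathcal K$ of (11). Define $t_n$ by $f(t_n)=x_n$.

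Let $w$ be the sum of $u\log(\rho/R)$ and the bounded harmonic extension of $f'$ to $\rho>R$. Put
$$\varphi(\rho,t)=\varphi(\rho,0)+\int_0^tw,\qquad\text{where}\quad\Delta_z\varphi(\cdot,0)=-\partial_tw(\cdot,0).$$
Then $\varphi$ is harmonic. Since $|\partial_tw|\le C/(\rho-R)$, each $\varphi(\cdot,t)$ extends continuously to $\rho=R$. By adding a combination of $1$ and $\log\rho$ we arrange that $\varphi(R,0)=x_0$ and $\varphi(eR,0)=\Gamma(x_0)$. Equations (9) and (11) then give
$$\varphi(R,t)=f(t),\qquad\varphi(eR,t)=\Gamma(f(t)).$$
So $\varphi(\cdot,t_n)-\langle g_n\rangle$ vanishes at $R$ and $eR$, and its horizontal Laplacian is $O(1/(\rho-R))$. It is therefore bounded on bounded ranges of $\rho$, uniformly in $n$.

*The remaining part.* Write $h_n=\sum_{k\ge1}c_{nk}z^{-k}$, and let $c_k(t)$ be the piecewise linear function with $c_k(t_n)=c_{nk}$. By (5), its Lipschitz constant is at most $C(3r)^k$. Let $p_k(x)$ be the probability density proportional to $(1+x^2)^{-k-1/2}$, and put
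$$\eta(z,t)=\operatorname{Re}\sum_{k\ge1}z^{-k}\int c_k(t+\rho x)\,p_k(x)\,dx .$$
The $k$th term is a superposition of vertical translates of the harmonic function $\bar z^k(\rho^2+t^2)^{-k-1/2}$. The integrals $\int|x|p_k$ are bounded. So on $\rho> R$ the function $\eta$ is harmonic, with $\partial_t\eta=O(1/\rho)$ and $\eta(\cdot,t_n)=\operatorname{Re}h_n+O(1)$.

*The metric.* Put $\hat\psi=\varphi+\eta$. The corresponding diagonal metric satisfies M2 and M3. On bounded annuli, and at bounded distance from height $t_n$, the harmonic function $\hat\psi-g_n$ is bounded uniformly in $n$. With (4) and interior estimates, this gives M1 on $\rho\ge R+1$. On $\rho\le R+2$ we join the diagonal metric to the metrics $H_n$, placed near the heights $t_n$, using a partition of unity with bounded derivatives. We then normalise the determinant. M1 holds because the $A_n$ are bounded. ∎

### 5.2 The exact solution

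The following estimate is proved in the appendix.

**Proposition 13.** *For every model $\hat H$ there is a solution $H$ of (7) that is comparable with $\hat H$ on $\mathbb R^3$. The distance between them is bounded in terms of $u$ and the constants in definitions 1 and 11.*

Together with lemma 12, this reduces theorem 9(ii) to the next statement.

**Proposition 14.** *A solution $H$ that is comparable with a model is a chain of density $u$ in algebraic gauge, with Weyl pair $(L_+,L_-)$.*

*Proof.* By M1 and H4, $|\Phi|$ and $|F_A|$ are bounded on every cylinder.

Take any sequence of points with $\rho\to\infty$, and dilate about each point by the factor $u\log\rho$. By M2 and interior estimates, $\Delta_z\hat\psi=-\partial_t^2\hat\psi=O(1/\rho)$. So on the horizontal unit disc through the point, $\hat\psi=\operatorname{Re}k+O(1/\rho)$ with $k$ holomorphic. In the frame $e^{\mp k}s_\pm$, the dilated models converge to $\operatorname{diag}(e^{2t},e^{-2t})$. By H4, a subsequence of the dilated solutions converges smoothly to a solution on $\mathbb R^3$ that is comparable with this metric. We continue to write $s_\pm$ for the limiting frame.

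The function $\theta=\log(|s_+|_H|s_-|_H)$ is bounded, non-negative and subharmonic. First choose the points so that $\theta$ tends to its upper limit as $\rho\to\infty$. In the limiting solution $\theta$ attains its maximum, so it is constant. Then both functions $\log|s_\pm|$ are harmonic. By H1, the orthogonal complement of $s_+$ is spanned by $s_--\lambda s_+$, with $\lambda$ independent of $t$. But $|\lambda|\le|s_-|/|s_+|\to0$ as $t\to\infty$. So $\lambda=0$, and the upper limit of $\theta$ is zero.

It follows that every limiting solution is diagonal. In it, $\log|s_+|-t$ is bounded and harmonic, hence constant. Therefore $|\Phi|\sim u\log\rho$ and $|\nabla\Phi|=o(|\Phi|^2)$, uniformly in $t$. Lemma 6 applies, and by M2 its lines are the given $L_\pm$.

The function $\psi-\hat\psi$ is bounded, and its Laplacian is bounded in $C^1$. So its first and second derivatives are bounded. Lemma 6 now shows that $|\Phi|=u\log\rho+O(1)$ and that $|\nabla\Phi|$ is bounded. Thus $H$ is a chain of density $u$. By M3, $\psi(\cdot,t_0)$ has bounded oscillation on large circles. So $s_+$ differs from the section of proposition 7 by a factor meromorphic at $\infty$, and the gauge is algebraic. ∎

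## 6 Periodic and aperiodic chains

### 6.1 Periodic chains

We first recover the classification of periodic chains [CK, M, Ha], under the weaker boundary conditions (2).

**Corollary 15.** *A chain of density $u$ has period $\beta>0$, up to gauge, if and only if its Weyl pair is fixed by some $M\in\mathrm{SL}_2(\mathbb C[z])$ whose trace has degree $u\beta$. Chains of density $k/\beta$ on $\mathbb C\times(\mathbb R/\beta\mathbb Z)$, modulo gauge transformations and translations in $t$, correspond bijectively to conjugacy classes of $M$ with $\deg\operatorname{Tr}M=k$.*

*Proof.* Suppose that $H(z,t+\beta)=M^\dagger H(z,t)M$, with $M$ entire. Then $M$ preserves $L_\pm$. Its eigenvalue $\mu$ on $L_+$ satisfies
$$\log|\mu|=\psi(\cdot,t+\beta)-\psi(\cdot,t)=u\beta\log\rho+O(1).$$
So $\mu$ has a pole of order $u\beta$, and $M$ is polynomial in an algebraic gauge.

Conversely, suppose that $M$ fixes the pair and has trace of degree $k\ge1$. Replacing $M$ by its inverse if necessary, we may assume that $\mu$ has a pole. Theorem 9(i) gives $M^\dagger HM=H(\cdot,t+\tau)$, and the same calculation gives $u\tau=k$.

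Finally, if $\deg\operatorname{Tr}M\ge1$ then $(M^n)$ is a transfer sequence whose lines are the eigenlines of $M$. The bijection now follows from theorem 9. ∎

The eigenvalues of $M$ trace out the curve $w+w^{-1}=\operatorname{Tr}M(z)$, which has the form of the spectral curves in [CK, Ha].

**Corollary 16.** *Every chain is a limit of periodic chains of the same density, smoothly on compact sets and modulo gauge.*

*Proof.* Take the transfer sequence constructed in proposition 8, with $G_0=1$. In the proof of lemma 5, each $\gamma_n$ is one of finitely many matrices, multiplied on the left by a matrix uniformly close to 1. So we may assume that, on a fixed neighbourhood of $\infty$, each line $G_nL_\pm(z)$ stays within an angle $\pi/8$ of its value at $\infty$.

Choose $B_N\in\mathrm{SU}(2)$ taking $(G_NL_+)(\infty)$ to the orthogonal complement of $(G_{-N}L_-)(\infty)$. Repeat the block $A_{-N+1},\dots,A_{N-1},B_NA_N$ periodically. By (6), in the bases $\gamma_n$ these matrices are diagonal, with first entry of modulus at least $c\rho$, apart from one factor $J=\gamma_{-N}^{-1}B_N\gamma_N$ in each period. By the choice of $B_N$, we have $\|J\|\le\rho^C$ and $|J_{11}|\ge\rho^{-C}$ for large $\rho$.

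Follow a vector that starts, at any index, as the first basis vector. For large $\rho$ and $N$, whenever it reaches $J$ its second component is at most $\frac12\rho^{-2C}$ times its first. So $J$ reduces the first component by a factor of at most $2\rho^C$. Hence any product of $m$ consecutive matrices has norm at least $\rho^{m/2-C}$.

Grouping the matrices in blocks of a fixed length therefore gives transfer sequences whose constants are independent of $N$. Their chains are periodic by corollary 15. As $N\to\infty$, they converge to a transfer sequence for the original Weyl pair.

For each $N$, normalise $s_\pm$ so that $g_0=0$. By (4), these sections subconverge to sections that are meromorphic at $\infty$. By the uniformity in lemma 12, the models subconverge to a model for the limit. By proposition 13 and H4, the periodic chains subconverge to a solution comparable with that model. This solution is a translate of the given chain, by proposition 14 and theorem 9(i). ∎

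### 6.2 Jacobi matrices

Let $(a_n)$ and $(b_n)$ be bounded complex sequences with $\inf|a_n|>0$. The recurrence
$$a_ny_{n+1}+b_ny_n+a_{n-1}y_{n-1}=zy_n \tag{12}$$
has transfer matrices
$$A_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix},$$
acting on $(y_n,a_{n-1}y_{n-1})$. For large $\rho$ they preserve the cone $|x_2|\le|x_1|$, and on it they multiply $|x_1|$ by at least $c\rho$. So they define a transfer sequence.

**Corollary 17.** *Every such Jacobi matrix determines a chain of density $u$. Two of these chains agree up to gauge and translation if and only if the sequences $(a_n^2,b_n)$ agree up to a shift. The chain is periodic if and only if this sequence is periodic.*

*Proof.* Existence follows from theorem 9. Shifts and changes of sign of the $a_n$ preserve the class of the Weyl pair, so it remains to recover $(a_n^2,b_n)$.

Write $\deg$ for the order of pole at $\infty$, and let $y^\pm$ be the solutions of (12) given by $s_\pm$. Then $\deg y^\pm_{n+1}=\deg y_n^\pm\pm1$. The Wronskian shows that $\deg(y_n^+y_n^-)=-1$. The sections $v_n=y_n^-s_+-y_n^+s_-$ satisfy $G_nv_n=(a_n^{-1},0)$, so they are polynomial and nowhere zero.

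Let $s=\alpha s_++\beta s_-$ be any non-zero polynomial section with $\deg(\alpha\beta)<0$. Choose $n$ with $\deg y_n^+=\deg\beta$. Then the polynomial $W(s,v_n)$ has negative degree, so it vanishes. Thus the Weyl pair determines the ordered sequence $(v_n)$, up to constant factors and a shift. The $v_n$ satisfy (12), and this determines $b_n$ and $a_n^2$.

A matrix of non-constant trace that fixes the pair acts on $(v_n)$ by a non-zero shift. With corollary 15, this gives the last statement. ∎

In particular, every bounded complex potential $(b_n)$ gives a monopole chain, whether it is quasi-periodic, random or neither. For another example take $a_n=b_n=e^{in\alpha}$. Rotation through $\alpha$ acts on this sequence as a shift. So for irrational $\alpha/\pi$ we obtain a chain that is invariant under a screw motion but has no period.

### 6.3 Hyperelliptic curves

Let $D(z)$ be a square-free polynomial of degree $2g+2$. Let $S$ be the curve $y^2=D(z)$, with points $P_\pm$ over $z=\infty$. Given a line bundle on $S$, its algebraic sections over $S\setminus\{P_\pm\}$ form a free $\mathbb C[z]$-module of rank 2. Multiplication by $y$ is a traceless polynomial matrix $Y$, and its eigenlines near $\infty$ form a Weyl pair.

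**Corollary 18.** *This pair is of bounded type, so it determines a chain of every density. The chain is periodic if and only if $P_+-P_-$ is a torsion point of the Jacobian.*

*Proof.* The forms $\omega=q(z)\,dz/y$ with $\deg q\le2g$ represent each class in $H^1(S\setminus\{P_\pm\},\mathbb C)$ exactly once. If $\omega$ has periods in $2\pi i\mathbb Z$, let $E=\exp\int\omega$, integrated from a fixed branch point. Then $E(z,y)E(z,-y)=1$, so $E(z,Y)$ is an entire unimodular matrix.

Near $P_+$ write $E=\chi e^p$, where $\chi$ has a pole of some order $n\in\mathbb Z$ and $p$ lies in $\operatorname{span}(z,\dots,z^g)\cong H^1(S,\mathcal O)$. For each $n$, the possible $p$ form a coset of the period lattice. The pair $(n,p)$ determines $E$, since a holomorphic form with imaginary periods is zero. So we can choose $E_n=\chi_ne^{p_n}$ with $p_n$ bounded, and then $E_{n+1}/E_n$ ranges over a finite set. Lemma 5 applies with $e_n=E_n(z,Y)^{-1}$, because $e_n^{-1}S_n=(e^{p_n}s_+,e^{-p_n}s_-)$. The resulting $G_0$ is polynomial, since $s_\pm$ are already meromorphic at $\infty$.

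A polynomial matrix that fixes the pair commutes with $Y$. As $Y$ is nowhere zero, it equals $a+bY$ with $a,b\in\mathbb C[z]$. By corollary 15, the chain is periodic exactly when the coordinate ring of $S\setminus\{P_\pm\}$ has a non-constant unit. This is the torsion condition. ∎

## Appendix A. Proof of proposition 13

On any ball, let $H$ be the solution of (7) with the same boundary values as $\hat H$, given by H3. Put $\sigma=\log\operatorname{Tr}(\hat H^{-1}H)$, and extend $\sigma$ by its minimum value $\log2$ outside the ball. By H2, $\Delta\sigma\ge-C$ on $\mathbb R^3$, and $\sigma$ is subharmonic outside a fixed cylinder. So its maximum is attained in that cylinder.

We will bound this maximum uniformly. The proposition then follows by exhausting $\mathbb R^3$ with balls and using H4.

**Passing to a limit.** Suppose that there are models with common constants, and balls, for which the solutions $H^j$ satisfy $D_j=\max\sigma_j\to\infty$. Translate by a suitable $t_{n_j}$ and change gauge by $G_{n_j}$, so that the maximum points stay bounded. After passing to a subsequence, the transfer sequences converge, and the models converge to a metric $\hat H$ that satisfies M1 and M2 for the limiting sequence.

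The functions $\sigma_j-D_j$ are non-positive, vanish at points of a bounded set, and have Laplacian at least $-C$. So they are bounded in $L^1_{\rm loc}$. In particular, the translated balls exhaust $\mathbb R^3$.

The functions $\tau_j=\log\operatorname{Tr}H^j-D_j$ are subharmonic by H2, and they differ from $\sigma_j-D_j$ by locally bounded amounts. So a subsequence converges, in $L^1_{\rm loc}$ and almost everywhere, to a subharmonic function $\tau$. The measures $\Delta\tau_j$ have locally bounded mass.

**A holomorphic line.** From here on $|X|^2=\operatorname{Tr}X^\dagger X$ for matrices. Where a solution $H$ differs from 1, write $H=e^{-d}\pi+e^d\pi'$, with $d>0$, $\pi$ an orthogonal projection and $\pi'=1-\pi$. For any derivative $\delta$,
$$H^{-1}\delta H=(\delta d)(\pi'-\pi)-2\sinh d\;H^{-1}\delta\pi .$$
Taking the trace of (7) against $\pi'-\pi$ gives
$$\Delta d=4(1-e^{-2d})|\pi'\partial_z\pi|^2+4(e^{2d}-1)|\pi'\partial_{\bar z}\pi|^2+2\sinh(2d)\,|\pi'\partial_t\pi|^2. \tag{13}$$
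We also have
$$\Delta\log\operatorname{Tr}H=\tanh d\;\Delta d+\operatorname{sech}^2d\;|\nabla d|^2 .$$
The matrix $Q=H/\operatorname{Tr}H$ equals $\frac12\big(1+\tanh d\,(\pi'-\pi)\big)$. It follows that $\Delta\log\operatorname{Tr}H\ge c|\nabla Q|^2$. On the set where $d\ge L$, it follows more precisely that
$$\Delta\log\operatorname{Tr}H\ge4(1-e^{-2L})|\pi'(\partial_zQ)\pi|^2+(e^{2L}-1)\big(|\pi'(\partial_{\bar z}Q)\pi|^2+|\pi'(\partial_tQ)\pi|^2\big). \tag{14}$$

Apply this to $H^j$. The matrices $Q_j$ are bounded in $W^{1,2}_{\rm loc}$, and $d_j\to\infty$ almost everywhere. So a subsequence of $Q_j$ converges, weakly in $W^{1,2}_{\rm loc}$ and almost everywhere, to a rank one projection $\pi'=1-\pi$. Moreover $\pi_j\to\pi$ almost everywhere.

Integrate (14) against a non-negative test function, use weak lower semicontinuity, and then let $L\to\infty$. We obtain
$$\partial_t\pi=0,\qquad\pi'\partial_{\bar z}\pi=0,\qquad\Delta\tau\ge4|\pi'\partial_z\pi|^2 .$$
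A $W^{1,2}_{\rm loc}$ orthogonal projection on a Riemann surface that satisfies $\pi'\partial_{\bar z}\pi=0$ is the projection onto a holomorphic subbundle [UY]. So the image of $\pi$ is spanned by a nowhere zero entire section $s$. Since $4|\pi'\partial_z\pi|^2=\Delta\log|s|^2$, the function $b=\tau-\log|s|^2$ is subharmonic on $\mathbb R^3$.

Now $e^{-D_j}H^j\to e^\tau\pi'$ almost everywhere. Also $\operatorname{Tr}(\hat H^{-1}\pi')=\operatorname{Tr}(\hat H\pi)$, because $\det\hat H=1$. Hence
$$b+\log|s|^2_{\hat H}=\lim(\sigma_j-D_j)\le0 .$$
The averages of $b$ over balls centred at the origin increase with the radius. So the averages of $\log|s|_{\hat H}$ over large balls are bounded above.

**The contradiction.** Let $s_\pm$ belong to the limiting transfer sequence, and write $s=\alpha s_++\beta s_-$. By lemma 2(iii), neither $\alpha$ nor $\beta$ vanishes identically. The means $\langle\log|\alpha|\rangle$ and $\langle\log|\beta|\rangle$ are convex in $\log\rho$, so they are at least $-C\log\rho$. By M2, outside some cylinder we therefore have
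$$\langle\log|s|_{\hat H}\rangle\ge|\langle\hat\psi\rangle|-C\log\rho,\qquad\partial_t\langle\hat\psi\rangle\ge1 .$$
Inside the cylinder, M1 gives $\log|s|_{\hat H}\ge-C(1+|t|)$. So the average of $\log|s|_{\hat H}$ over the ball of radius $\ell$ is at least $c\ell-C\log\ell$. This tends to infinity, which is the required contradiction. ∎
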